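\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rem}{\,\%\,}
\newcommand{\quo}{\,{/}\!{/}\,}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Sq}{\operatorname{Sq}}

\title{A short proof of the Gr\"obner basis theorem\\
for intersection rings of flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection ring of a flag bundle is the universal algebra over which the
Chern polynomial splits into monic factors of prescribed degrees. Grayson,
Seceleanu, and Stillman determined the lead terms of its ideal of relations,
for any monic polynomial over any commutative ring. We prove their theorem by
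two short inductions that use only division by monic polynomials. One sets the
constant term of a factor equal to zero, and the other adjoins a root. The
isotropic version of the theorem follows by a substitution.

\medskip\noindent
2020 Mathematics Subject Classification: 14C17, 13P10

\noindent
Keywords and Phrases: flag bundle, factorization algebra, Gr\"obner basis,
Chern classes
\end{abstract}

\section*{Introduction}

Let $f\in A[x]$ be monic of degree $n$, where $A$ is a commutative ring, and fix
natural numbers $n_1,\dots,n_r$ whose sum is at most $n$. Form the polynomials
\[
  g_i=x^{n_i}+c_{i1}x^{n_i-1}+\dots+c_{in_i}\qquad(1\le i\le r)
\]
with indeterminate coefficients, and put $R=A[c_{ij}]$. When $f$ is divided by
$g_1\cdots g_r$, the coefficients of the remainder generate an ideal
$I\subseteq R$. We write $\PF_{n_1,\dots,n_r}(f)=R/I$. Grayson, Seceleanu, and
Stillman \cite[Theorem 2.15]{GSS} proved that, for a suitable monomial ordering,
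the lead terms of $I$ generate the ideal
\[
  \sum_{i=1}^r\langle c_{i1},\dots,c_{in_i}\rangle^{\,n-n_1-\dots-n_i+1},
\]
and hence that $R/I$ is a free $A$-module with an explicit basis of monomials.

The theorem comes from intersection theory. If $A$ is the Chow ring of a
nonsingular variety and $f$ is the Chern polynomial of a vector bundle, then
$R/I$ is the Chow ring of an associated flag bundle \cite{Gro}. The push-forward
to the base is computed by reading off one coordinate in the monomial basis
\cite[Section 5]{GSS}. We shall be concerned only with the algebra.

Two proofs are given in \cite{GSS}. Both begin with a single factor and finish by
composing Gr\"obner bases in a tower. The first finds the lead terms of the
minors of a matrix, passes to generic coefficients over $\mathbb Z$ and then over
$\mathbb Q$, and compares Hilbert series. The second splits the factor
completely, and uses symmetric functions, ranks of projective modules, and a
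theory of monic homomorphisms. In each, a count shows that no lead terms have
been missed.

Our proof needs no count, and none of those tools. Take a single factor $g$ of
degree $m$. The lead terms for the pair $(n,m)$ come directly from those for
$(n-1,m)$ and $(n-1,m-1)$ (Lemma \ref{lem:lead}). To see that there are no
others, we show that the coefficients of $g$ satisfy no relation of total degree
at most $n-m$ (Lemma \ref{lem:vanish}). The point is that removing a common root
from $f$ and $g$ does not change $n-m$, and that the relation has too small a
degree in that root to detect the equation the root satisfies. The two lemmas
give the full theorem (Theorem \ref{thm:main}), and no outside result is quoted.
Afterwards we recover the determinantal Gr\"obner basis of \cite{GSS}, and in
Section \ref{sec:iso} we treat isotropic flags.

Freeness of these algebras has also been approached through symmetric functions.
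Laksov and Thorup \cite{LT1,LT2} obtain bases of Schur polynomials by means of
exterior powers and residues; see also Grinberg \cite{Gri} and Sam--Snowden
\cite{SS}. For $f=x^n$, the monomial basis of the mod $2$ cohomology of a
Grassmannian is due to Jaworowski \cite{Jaw}, and Petrovi\'c, Prvulovi\'c, and
Radovanovi\'c found Gr\"obner bases for Grassmannians and flag manifolds
\cite{PPR1,PPR2}.

The devices we use have precedents. Sorting monomials by divisibility by the last
variable is standard for reverse lexicographic orderings \cite{BS}, and it is how
monomials are counted in \cite[Lemma 2.10]{GSS}. Messing and Reiner \cite{MR}
prove Gauss's lemma by a similar induction on the extreme coefficients of two
factors. Adjunction of a root goes back to Kronecker and underlies the splitting
principle \cite{Gro}. It is applied one root at a time to factorization algebras
in \cite[Sections 4 and 7]{GSS} and by Clark and Nielsen \cite{CN}. When $A$ is
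a field containing $n$ distinct roots of $f$, Lemma \ref{lem:vanish} amounts to
the uniqueness of interpolation on a natural lattice of Chung and Yao \cite{CY}.
We have not found elsewhere the degree argument by which that lemma is proved
here.

\section{Lead terms over a commutative ring}

Rings are commutative with $1$. We ignore the zero ring, over which there is
nothing to prove. Let $R$ be a polynomial ring over $A$ with a monomial ordering,
that is, a well ordering of the monomials that respects multiplication. The
\emph{lead term} of a nonzero polynomial is its largest term, coefficient
included. Thus, to say that a monomial is the lead term of $p$ is to say also
that its coefficient in $p$ is $1$. The lead terms of the nonzero elements of an
ideal $I$ generate an ideal $\ell(I)$, and $I$ is called \emph{monic} if
$\ell(I)$ is generated by monomials. A finite subset of $I$ whose lead terms
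generate $\ell(I)$ is a \emph{Gr\"obner basis}. It is \emph{minimal} if none of
these lead terms divides another.

The following criterion is the usual division argument.

\begin{lemma}\label{lem:criterion}
Let $I\subseteq R$ be an ideal and let $L\subseteq R$ be the ideal generated by a
set $U$ of monomials. Call a monomial \emph{standard} if it is not in $L$.
Suppose that
\begin{enumerate}
\item[(a)] each $u\in U$ is the lead term of an element of $I$, and
\item[(b)] no nonzero $A$-linear combination of standard monomials lies in $I$.
\end{enumerate}
Then $\ell(I)=L$, and the standard monomials form an $A$-basis of $R/I$.
\end{lemma}

\begin{proof}
By (a), every monomial in $L$ is congruent modulo $I$ to a combination of smaller
monomials. Since the monomials are well ordered, every monomial $v$ is congruent
to a combination of standard monomials that are at most $v$. So the standard
monomials span $R/I$, and by (b) they form a basis. If an element of $I$ had a
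standard lead monomial, rewriting its other terms in this way would leave the
lead term intact and contradict (b). Hence $\ell(I)\subseteq L$, and (a) gives
the opposite inclusion.
\end{proof}

\section{Universal monic divisors}

As in \cite{GSS}, $f\quo g$ and $f\rem g$ stand for the quotient and remainder on
division by a monic polynomial $g$. They are unique, so they commute with
homomorphisms of the coefficient ring. In particular,
\begin{equation}\label{eq:div}
\parbox{0.8\textwidth}{\itshape a homomorphism kills the coefficients of
$f\rem g$ if and only if the image of $g$ divides the image of $f$.}
\end{equation}

We begin with one factor,
\[
  g=x^m+c_1x^{m-1}+\dots+c_m,
\]
with coefficients in the polynomial ring $A[c]=A[c_1,\dots,c_m]$. A monomial
$c^\alpha$ has \emph{length} $\sum_j\alpha_j$ and \emph{weight}
$\sum_j j\alpha_j$. Elements of $A$ have weight $0$, and ``homogeneous'' always
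refers to weight. We use the \emph{graded reverse lexicographic ordering}:
monomials are compared first by weight, and if the weights agree, the larger
monomial is the one with the smaller exponent in the last variable where they
differ.

\begin{lemma}\label{lem:lead}
Let $f\in A[x]$ be monic of degree $n\ge m$. Every monomial $u\in A[c]$ of length
$n-m+1$ is the lead term of an element of the ideal generated by the coefficients
of $f\rem g$.
\end{lemma}

\begin{proof}
First let $f=x^n$, and call the ideal $J_{n,m}$. If $x$ is given weight $1$, then
$g$ is homogeneous, so the coefficient of $x^i$ in $x^n\rem g$ is homogeneous of
weight $n-i$. We show by induction on $n$, allowing also $m=n+1$, that $u$ is the
lead term of a homogeneous element of $J_{n,m}$.

If $u=1$, then $m=n+1$ and $x^n\rem g=x^n$, so $1\in J_{n,m}$. Otherwise
$1\le m\le n$. Write $g=x\tilde g+c_m$, so that $\tilde g$ is the generic monic
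polynomial of degree $m-1$.

Suppose that $c_m$ divides $u$. Modulo $J_{n,m}$, the polynomial $g$ divides
$x^n$, so it divides $c_mx^{n-1}=x^{n-1}g-x^n\tilde g$. By \eqref{eq:div},
\[
  c_mJ_{n-1,m}\subseteq J_{n,m}.
\]
By induction, $u/c_m$ is the lead term of a homogeneous element of $J_{n-1,m}$,
and we multiply that element by $c_m$.

Suppose that $c_m$ does not divide $u$. Setting $c_m=0$ turns $x^n\rem g$ into
$x\cdot(x^{n-1}\rem\tilde g)$, and so maps $J_{n,m}$ onto $J_{n-1,m-1}$. By
induction, $u$ is the lead term of a homogeneous element of $J_{n-1,m-1}$. Lift
it to a homogeneous element of $J_{n,m}$. The additional terms have the weight of
$u$ and involve $c_m$, so they are smaller than $u$. This completes the
induction.

Now let $f$ be arbitrary, and let $\rho_i$ and $\sigma_i$ be the coefficients of
$x^i$ in $x^n\rem g$ and $f\rem g$. Since $f-x^n$ is an $A$-linear combination of
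lower powers of $x$, all terms of $\sigma_i-\rho_i$ have weight less than $n-i$.
Write the element just found as $\sum_i p_i\rho_i$, where $p_i$ is homogeneous of
weight $\operatorname{weight}(u)-(n-i)$. Then $\sum_i p_i\sigma_i$ differs from
it only in terms of lower weight, and so also has lead term $u$.
\end{proof}

If $p\in A[c]$ and $h$ is a monic polynomial of degree $m$ over an $A$-algebra,
we write $p(h)$ for the value of $p$ at the coefficients of $h$. For instance,
$p(g)=p$.

\begin{lemma}\label{lem:vanish}
Let $f\in A[x]$ be monic of degree $n\ge m$, and let $p\in A[c]$ be a combination
of monomials of length at most $n-m$. Suppose that $p(h)=0$ for every monic
divisor $h$ of $f$ of degree $m$, over every $A$-algebra. Then $p=0$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $A$ and $f$ at once. If $m=0$, then $p$ is a
constant, and we take $h=1\in A[x]$.

Let $m\ge1$. Introduce variables $y,d_1,\dots,d_{m-1}$, and put
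\[
  P=p\bigl((x-y)(x^{m-1}+d_1x^{m-2}+\dots+d_{m-1})\bigr)\in A[y][d].
\]
Here $c_j$ has been replaced by $d_j-yd_{j-1}$, where $d_0=1$ and $d_m=0$. Hence
$P$ has degree at most $n-m$ in $y$, and its monomials in the variables $d_j$
have length at most $n-m=(n-1)-(m-1)$.

Over $A'=A[y]/\langle f(y)\rangle$ we have $f=(x-y)\tilde f$, with $\tilde f$
monic of degree $n-1$. If $h$ is a monic divisor of $\tilde f$ of degree $m-1$
over an $A'$-algebra, then $(x-y)h$ divides $f$, and so $P(h)=p((x-y)h)=0$. By
induction, the image of $P$ in $A'[d]$ is zero. The coefficients of $P$ in $A[y]$
are therefore multiples of the monic polynomial $f(y)$. They have degree less
than $n$, so $P=0$.

Specializing $y$ and the $d_j$, we find that $p(h)=0$ for \emph{every} monic
polynomial $h$ of degree $m$ that has a root, whether or not it divides $f$. But
$g$ has a root in $A[c][y]/\langle g(y)\rangle$, and this ring contains $A[c]$
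because $g$ is monic of positive degree. Thus $p=p(g)=0$.
\end{proof}

We turn to several factors. Call $c_{i1},\dots,c_{in_i}$ the $i$-th \emph{block}
of variables, and order its monomials as above, with $c_{ij}$ of weight $j$.
Monomials of $R=A[c_{ij}]$ are compared first in block $r$, then in block $r-1$,
and so on.

\begin{theorem}[{\cite[Theorem 2.15]{GSS}}]\label{thm:main}
Let $f\in A[x]$ be monic of degree $n\ge n_1+\dots+n_r$, and let $I\subseteq R$
be generated by the coefficients of $f\rem(g_1\cdots g_r)$. Put
$k_i=n-n_1-\dots-n_i$. Then:
\begin{enumerate}
\item the ideal $I$ is monic;
\item $\ell(I)=\sum_{i=1}^r\langle c_{i1},\dots,c_{in_i}\rangle^{k_i+1}$;
\item the monomials $c^\alpha$ with $\alpha_{i1}+\dots+\alpha_{in_i}\le k_i$ for
all $i$ form an $A$-basis of $R/I$, and so do the monomials with
$\alpha_{i1}+\dots+\alpha_{in_i}\le n-n_i-\dots-n_r$ for all $i$;
\item $R/I$ is a free $A$-module of rank
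\[
  \frac{n!}{n_1!\cdots n_r!\,k_r!}
  =\binom n{n_r}\binom{n-n_r}{n_{r-1}}\cdots\binom{n-n_r-\dots-n_2}{n_1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ consist of the monomials of length $k_i+1$ in block $i$, for
$1\le i\le r$. We check the two hypotheses of Lemma \ref{lem:criterion}. Let
$R_i$ be the polynomial ring over $A$ in the first $i$ blocks, and put
\[
  f_i=f\quo(g_1\cdots g_{i-1})\in R_{i-1}[x],
\]
a monic polynomial of degree $n_i+k_i$.

(a) Modulo $I$, the product $g_1\cdots g_i$ divides $f$, so $g_i$ divides $f_i$.
Hence the coefficients of $f_i\rem g_i$ lie in $I$. Let $u\in U$ belong to block
$i$. Lemma \ref{lem:lead}, over the coefficient ring $R_{i-1}$, gives an element
of $I\cap R_i$ that is $u$ plus an $R_{i-1}$-linear combination of smaller
monomials of block $i$. Its lead term in $R$ is $u$.

(b) Let $p\in I$ be a combination of standard monomials. We show that $p=0$ by
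induction on $r$; for $r=0$ the ideal $I$ is zero. Let $I'\subseteq R_{r-1}$ be
the ideal attached to $n_1,\dots,n_{r-1}$. Over $A'=R_{r-1}/I'$ we have
$f=g_1\cdots g_{r-1}f_r$. Let $h$ be a monic divisor of $f_r$ of degree $n_r$
over an $A'$-algebra. Then $g_1\cdots g_{r-1}h$ divides $f$, so by \eqref{eq:div}
substituting $h$ for $g_r$ kills $I$, and in particular kills $p$. By Lemma
\ref{lem:vanish}, the image of $p$ in $A'[c_{r1},\dots,c_{rn_r}]$ is zero. That
is, the coefficients of $p$, as a polynomial in the last block, lie in $I'$. They
are combinations of standard monomials of $R_{r-1}$, so they vanish by induction.

Lemma \ref{lem:criterion} now gives parts 1 and 2 and the first basis in part 3.
Renumbering the factors in reverse order leaves $I$ unchanged and gives the
second basis. Part 4 follows, since there are $\binom{m+k}{m}$ monomials of
length at most $k$ in $m$ variables.
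\end{proof}

\begin{remark}
The basis displayed in \cite[Theorem 2.15]{GSS} is the second one in part 3,
which belongs to the opposite order of the blocks. The first is the one
complementary to the ideal in part 2. We have stated both for that reason.
\end{remark}

The proof of the theorem is complete, and it yields a minimal Gr\"obner basis by
the recursion in Lemma \ref{lem:lead}. For a closed formula one can use the
minors of \cite[Corollaries 2.13 and 2.16]{GSS}. If $f$ and $g$ are monic of
degrees $n$ and $m=n-k$, let $M(f,g)$ be the $(n+1)\times(k+2)$ matrix whose
columns list the coefficients of $f,x^kg,\dots,xg,g$, with those of $x^n$ in the
top row.

\begin{corollary}
The maximal minors of $M(f_1,g_1),\dots,M(f_r,g_r)$ that involve the top row form
a minimal Gr\"obner basis of $I$.
\end{corollary}

\begin{proof}
By the theorem and step (a) of its proof, it is enough to consider one factor
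$g$, and to show that these minors lie in $I$ and have as lead terms the
monomials of length $k+1$, each once. The calculation is that of
\cite[Lemma 2.9]{GSS}. Modulo $I$ the first column is a combination of the
others, so the minors lie in $I$.

Number the rows from $0$ to $n$. Each of our minors uses row $0$ and rows $a_s+s$
for $0\le s\le k$, where $1\le a_0\le\dots\le a_k\le m$. Expansion along the
first column shows that it equals $\det(c_{a_s+s-t})_{0\le s,t\le k}$ plus terms
of lower weight; here $c_0=1$, and $c_j=0$ for $j<0$ or $j>m$. Consider a nonzero
term of this determinant belonging to a permutation other than the identity, and
let $s$ be the largest index it moves. After the factors $c_{a_t}$ with $t>s$ are
cancelled, this term involves a variable later than $c_{a_s}$, and the diagonal
term does not. The weights are equal, so the lead term is $c_{a_0}\cdots c_{a_k}$.
\end{proof}

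\section{An example}

\begin{example}[The Grassmannian of lines in $\mathbb P^3$]
Take $f=x^4$ and $g=x^2+c_1x+c_2$. The recursion of Lemma \ref{lem:lead} produces
the following elements, with lead terms written first.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
J_{1,2}: & 1\\
J_{2,2}: & c_1 & c_2\\
J_{3,2}: & c_1^2-c_2 & c_1c_2 & c_2^2\\
J_{4,2}: & c_1^3-2c_1c_2 & c_1^2c_2-c_2^2 & c_1c_2^2 & c_2^3
\end{array}
\]
For $n\ge2$, the first entry for $J_{n,2}$ lifts $c_1^{n-1}\in J_{n-1,1}$, and
the others are $c_2$ times the previous row.

To see that the last row is a Gr\"obner basis, suppose that $p(c_1,c_2)$ is a
relation of total degree at most $2$. Then $P=p(d-y,-yd)$ has degree at most $2$
in each of $d$ and $y$. Modulo $y^4$ it is divisible by $d^3-yd^2+y^2d-y^3$,
which is monic of degree $3$ in $d$, so $P\equiv0$ modulo $y^4$. Hence $P=0$, and
$p=0$. This is the argument of Lemma \ref{lem:vanish}.
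\end{example}

\section{Isotropic factorizations}\label{sec:iso}

Keep the notation of Theorem \ref{thm:main}, and put
$g_i^*(x)=(-1)^{n_i}g_i(-x)$. Let $J\subseteq R$ be generated by the coefficients
of
\[
  f(x^2)\rem(g_1g_1^*\cdots g_rg_r^*).
\]
Rings of the form $R/J$ occur as Chow rings of isotropic flag bundles
\cite[Theorem 7.2]{GSS}. For a monomial ideal $L$, let $\Sq L$ be the ideal
generated by the squares of the monomials in $L$. The next result is
\cite[Theorem 7.6]{GSS}, with the blocks numbered in reverse. The substitution
$\psi$ below is taken from \cite[Proposition 7.4]{GSS}, where the case $r=1$ is
proved with Hilbert series.

\begin{theorem}
$\ell(J)=\Sq\ell(I)
=\sum_{i=1}^r\Sq\bigl(\langle c_{i1},\dots,c_{in_i}\rangle^{k_i+1}\bigr)$.
\end{theorem}

\begin{proof}
Write $g_ig_i^*=h_i(x^2)$, with $h_i$ monic of degree $n_i$, and let $\psi:R\to R$
be the $A$-algebra homomorphism that sends $g_i$ to $h_i$. Substituting $x^2$ for
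$x$ in the division of $f$ by $h_1\cdots h_r$ shows that $J=\psi(I)R$. We have
\[
  \psi(c_{ij})=\sum_t(-1)^tc_{it}\,c_{i,2j-t},
\]
where $c_{i0}=1$ and the other coefficients out of range are zero. The lead term
of this sum is $\pm c_{ij}^2$. Squaring preserves the order of monomials, so if
$p$ has lead term $au$, with $a\in A$ and $u$ a monomial, then $\psi(p)$ has lead
term $\pm au^2$. Since $I$ is monic, $\Sq\ell(I)\subseteq\ell(J)$.

Every monomial can be written uniquely as $eu^2$ with $e$ squarefree, and is then
the lead term of $\pm e\,\psi(u)$. By well ordering, $R=\sum_e e\,\psi(R)$, where
$e$ runs over the squarefree monomials. Hence every element of $J$ has the form
$\sum_e e\,\psi(p_e)$ with $p_e\in I$. The nonzero summands have lead monomials
$eu_e^2$ with $u_e\in\ell(I)$. These are distinct, so the largest one is the lead
monomial of the sum. Thus $\ell(J)\subseteq\Sq\ell(I)$, and Theorem
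\ref{thm:main} gives the formula.
\end{proof}

\end{document}
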